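\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\E}{E}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\bar{v}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title{Exact Equilibria of Competing Auctions in Finite Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-stage game in which sellers post arbitrary anonymous mechanisms and each privately informed buyer then visits one seller. McAfee (1993) showed that competition leads to efficient auctions if sellers ignore their effect on the utility that buyers obtain elsewhere. In a finite market this effect is present, and second-price auctions with reserve at cost are in general not an equilibrium. We prove that their outcome is nevertheless an exact pure equilibrium outcome of every finite market with at least two sellers. Costs and capacities may differ, and the value distribution need not be regular. Each seller posts a pay-your-bid auction with a rebate, and no deviation is profitable under any symmetric continuation equilibrium. When costs are equal, the buyers' equilibrium is unique. For identical sellers and at least three buyers, we also obtain the efficient outcome with dominant-strategy auctions. Finally, for smooth strictly regular distributions, we construct dominant-strategy equilibria with unique buyer behavior whose outcomes approach those of Cournot competition.
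\end{abstract}

\section{Introduction}

Auction theory mostly considers one seller facing a fixed set of bidders. On online marketplaces and in labor markets, several sellers announce their rules at once, and each buyer decides where to bid. The standard model of this situation is due to McAfee \cite{M93}. It predicts that every seller holds an efficient auction with reserve price equal to cost.

However, the prediction rests on the assumption that a seller cannot affect the utility that buyers obtain from other sellers. For ordinary auctions this is true only in the limit of a large market. In a finite market, a seller that raises its reserve sends buyers to its rivals. Their auctions become congested, which weakens the outside option of the buyers who stay. Burguet and S\'akovics \cite{BS99} showed that this effect destroys the efficient equilibrium when two sellers choose reserve prices. It has remained open whether the finite game, with no restriction on the mechanisms, has an equilibrium with the competitive outcome. To our knowledge, even the existence of a pure equilibrium was not known for general finite markets.

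In this paper, we answer both questions affirmatively. Our starting point is the analysis of parallel contests by Deng, Li, Li and Qi \cite{DLLQ25}. They index contestants by their interim allocation, observe that equilibrium equalizes it across contests, and write a designer's payoff as an integral over allocation levels against the supply of the other contests. We show that such a representation holds for arbitrary mechanisms with transfers. The whole market then reduces to one price schedule for winning probabilities, and a seller gains market power only by moving that schedule. We design auctions that prevent or limit this movement.

\subsection{Main Contributions}

\begin{enumerate}
\item For any $m\geq2$ sellers with arbitrary costs and capacities, any $n\geq2$ buyers, and any continuous value distribution on a bounded interval, the competitive outcome is an exact pure equilibrium outcome (Theorem~\ref{thm:main}). The mechanisms are direct, and truthful buyers never receive negative utility. No deviation to any mechanism is profitable, whichever symmetric equilibrium the buyers play afterwards.
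\item When costs are equal, these mechanisms induce a unique buyer equilibrium (Theorem~\ref{thm:unique}). The result then needs no equilibrium selection, on or off the path.
\item For identical sellers, we also treat auctions in which truthful bidding is dominant. With $n\geq3$, they sustain the competitive outcome for every distribution in our model (Theorem~\ref{thm:dsic}). With $n\geq2$ and a smooth distribution that is strictly regular, or with sufficiently many sellers, they sustain near-Cournot outcomes with a unique buyer equilibrium (Theorem~\ref{thm:cournot}).
\end{enumerate}

The proofs are collected in the appendix.

\subsection{Related Works}

\subsubsection{Competing Auctions}

The results of \cite{M93}, and their extension to heterogeneous costs in \cite{P97}, concern competitive or limit economies. Work on finite markets has mostly restricted sellers to reserve prices. For two sellers, \cite{BS99} find mixed equilibria with reserves above cost. With a finite grid of reserves, \cite{H05} obtains the competitive outcome in large enough markets. Vir\'ag \cite{V10} proves that equilibrium reserves converge to cost, and finds pure equilibria when the lowest value is high enough. Closest to our question, Pai \cite{Pai09} lets finitely many sellers choose both allocation and pricing rules. He finds withholding and misallocation, which vanish as the number of sellers grows. Theorem~\ref{thm:main} shows that, with the transfers allowed here, both can be avoided at every market size. Peck \cite{Peck18} treats finitely many firms facing a continuum of consumers, and \cite{LS25,BGLS26} treat two sellers facing one buyer who may visit both.

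When buyers are identical, finite markets with payments that depend on turnout are well understood \cite{CE03,V11,G12}, and \cite{JT12} studies payments to unsuccessful applicants. We borrow from this literature the idea that such payments control a rival's market power. With private values, the composition of a seller's visitors matters as well as their number. Other work sustains equilibria by asking buyers to report the rivals' mechanisms \cite{EP99,Han16}. Our mechanisms ask only for values.

\subsubsection{Parallel Contests and Single Auctions}

The equalization of interim allocations across parallel contests is due to \cite{DLLQ22}, and the payoff representation by levels is due to \cite{DLLQ25}. Both concern fixed rank-order prizes. Our feasibility constraint is the necessary direction of Border's condition \cite{B91}. The payment rule in Theorem~\ref{thm:main} is adapted from the ``Santa Claus'' auction, which Riley and Samuelson \cite{RS81} give as an example of revenue equivalence for a single seller. Its use as a commitment against rival sellers appears to be new. The rebates in Section~\ref{sec:dominant} are Groves terms \cite{G73}, and the fee in Theorem~\ref{thm:cournot} acts as a supply function in the sense of \cite{KM89}.

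\section{Model and Preliminaries}

There are $m\geq2$ sellers and $n\geq2$ buyers. Seller $j\in[m]$ has $k_j\in\{1,\dots,n-1\}$ units of a common good and bears a cost $c_j\geq0$ for each unit sold. Each buyer wants one unit and has quasilinear utility. Her private value $t$ is drawn independently from a distribution $F$ that is continuous and strictly increasing on its support $[\lo,\hi]\subset[0,\infty)$. We assume $\min_jc_j<\hi$ and write $v(q):=F^{-1}(1-q)$ for the value at quantile $q$.

A \emph{mechanism} consists of a measurable message space and an anonymous measurable rule. The rule maps the visitors' messages to a lottery over feasible allocations and payments. Payments may have either sign, and their expectations are assumed finite. The game has two stages:
\begin{itemize}
\item The sellers simultaneously post mechanisms.
\item Each buyer observes the mechanisms and her value. She either stays out, or visits one seller and sends it a message.
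\end{itemize}

As is standard in this literature, buyers cannot coordinate and use a common mixed strategy. Given that strategy, each action yields an \emph{option} $(a,p)$, where the \emph{level} $a$ is the probability of receiving a unit and the \emph{price} $p$ is the expected payment. Staying out yields $(0,0)$. For a generic buyer, let $J$ be the seller she visits and $(A,p)$ her option. Let $\mu_j:=\Pr[J=j]$. The expected profit of seller $j$ is $n\Pi_j$, where
$$\Pi_j:=\E[\one_{J=j}(p-c_jA)].$$

\begin{definition}
A \emph{buyer equilibrium} is a common strategy under which the chosen option almost surely attains $U(t):=\sup_{(a,p)}(ta-p)$, where the supremum is over all available options.
\end{definition}

\begin{definition}
A profile of mechanisms with a buyer equilibrium is a \emph{robust equilibrium} if no seller can earn more by switching to any mechanism, in any buyer equilibrium that follows the switch.
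\end{definition}

This is the notion called strong robustness in \cite{ACP18}. If sellers choose from a class of mechanisms that contains the given ones and in which buyer equilibria always exist, every selection of buyer equilibria off the path completes a robust equilibrium to a subgame perfect one. Lemma~\ref{lem:exist} provides such a class. Uniqueness of a buyer equilibrium is always meant up to null sets.

\section{Buyer Equilibrium}\label{sec:buyers}

We first represent every buyer equilibrium by a single price schedule. We then identify the schedule at which the market would clear if sellers took prices as given.

\subsection{Representation by Allocation Levels}

Suppose seller $j$ serves its $k_j$ highest bidders, and each other buyer outbids a given visitor there with probability $z$. We call $z$ the visitor's \emph{rank}. Her level is
$$x_j(z):=\sum_{l=0}^{k_j-1}\binom{n-1}{l}z^l(1-z)^{n-1-l},$$
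which decreases strictly from $1$ to $0$. Define
$$X_j(z):=\int_0^zx_j,\qquad y_j(s;\mu):=\min\{x_j^{-1}(s),\mu\}.$$
Note that $\int_0^1y_j(s;\mu)\,ds=X_j(\mu)$. For arbitrary mechanisms, define the \emph{supply} of seller $j$ above level $s$, and the total supply, by
$$\phi_j(s):=\Pr[J=j,\ A>s],\qquad Q(s):=\sum_j\phi_j(s).$$

\begin{lemma}\label{lem:feasible}
For any mechanisms and any common strategy, the following hold.
\begin{enumerate}
\item[(a)] If an event $B\subseteq\{J=j\}$ depends only on the buyer's own value and action, then $\E[A\one_B]\leq X_j(\Pr[B])$.
\item[(b)] For all $a\in[0,1]$, $\int_a^1\phi_j(s)\,ds\leq\int_a^1y_j(s;\mu_j)\,ds$.
\item[(c)] If seller $j$ serves its $k_j$ highest bidders and their bids are atomless, then $\phi_j=y_j(\cdot\,;\mu_j)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:price}
Fix a buyer equilibrium of arbitrary mechanisms. Let $u:=U(\lo)\geq0$ and
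$$P(a):=\int_0^av(Q(s))\,ds-u.$$
Then, for all $t\in[\lo,\hi]$,
\begin{equation}\label{eq:U}
U(t)=u+\int_0^1\big(t-v(Q(s))\big)^+ds=\max_{a\in[0,1]}\big(ta-P(a)\big).
\end{equation}
Every available option has $p\geq P(a)$, and the chosen option almost surely has $p=P(A)$. Moreover, $u>0$ only if $\sum_j\mu_j=1$, and
\begin{equation}\label{eq:profit}
\Pi_j=\int_0^1\phi_j(s)\big(v(Q(s))-c_j\big)\,ds-\mu_ju.
\end{equation}
\end{lemma}

Equation~\eqref{eq:profit} extends the payoff formula of \cite[Lemma 4]{DLLQ25} to arbitrary mechanisms. Sellers compete in quantities at each level $s$, with inverse demand $v$, and Lemma~\ref{lem:feasible}(b) is their capacity constraint.

\subsection{The Competitive Outcome}

Let $V(q):=\int_0^qv$, and fix a maximizer $\mu^*$ of
$$W(\mu):=\int_0^1V\Big(\sum_jy_j(s;\mu_j)\Big)ds-\sum_jc_jX_j(\mu_j)$$
over $\{\mu\geq0:\sum_j\mu_j\leq1\}$. We use the notation
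$$y_j^*:=y_j(\cdot\,;\mu_j^*),\qquad Q^*:=\sum_jy_j^*,\qquad q^*:=\sum_j\mu_j^*,$$
$$a_j:=x_j(\mu_j^*),\qquad a_0:=\min_ja_j,\qquad b_0:=v(q^*).$$

\begin{lemma}\label{lem:kkt}
We have $q^*>0$. There is $u^*\geq0$, equal to zero if $q^*<1$, such that $P^*(a):=\int_0^av(Q^*(s))\,ds-u^*$ satisfies the following for every $j$. First, $P^*(a)\leq c_ja$ on $[0,a_j]$. Second, if $\mu_j^*>0$, then $P^*(a)\geq c_ja$ on $[a_j,1]$.
\end{lemma}

The function $Q^*$ equals $q^*$ on $[0,a_0]$, and decreases continuously and strictly to $0$ on $[a_0,1]$. For $t\in[b_0,\hi]$, let $A^*(t)$ be the unique $a\in[a_0,1]$ with $v(Q^*(a))=t$. The \emph{market utility} is
$$U^*(t):=\max_{a\in[0,1]}\big(ta-P^*(a)\big).$$
For $t\geq b_0$ the maximum is attained at $A^*(t)$. Also $U^*(b_0)=u^*$, and $U^*=0$ on $[\lo,b_0)$.

Following \cite{DLLQ22,DLLQ25}, we describe the choice of seller cumulatively. The functions $\Phi_j^*(q):=y_j^*(A^*(v(q)))$ on $[0,q^*]$ are non-decreasing and sum to $q$. They are therefore Lipschitz, and their derivatives form a probability vector almost everywhere.

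\begin{definition}
In the \emph{competitive outcome}, a buyer with quantile $q\leq q^*$ and value $t=v(q)$ visits seller $j$ with probability $(\Phi_j^*)'(q)$, receives level $A^*(t)$, and pays $P^*(A^*(t))$. All other buyers stay out.
\end{definition}

The ranks of seller $j$'s visitors are uniform on $[0,\mu_j^*]$, and rank $z$ receives level $x_j(z)$. Its profit per buyer is thus
$$\Pi_j^*:=\int_0^{\mu_j^*}\big(P^*(x_j(z))-c_jx_j(z)\big)\,dz.$$

\begin{lemma}\label{lem:taking}
For any mechanisms and any common strategy,
$$\E[\one_{J=j}(P^*(A)-c_jA)]\leq\Pi_j^*.$$
The competitive outcome maximizes expected welfare over all mechanisms and common strategies. Its levels and prices are those that the visitors of each seller $j$ would obtain in a $(k_j+1)$-st price auction with reserve $c_j$.
\end{lemma}

\section{Equilibrium Mechanisms}\label{sec:sellers}

We now turn to the first stage. By Lemma~\ref{lem:taking}, a deviating seller can gain only by pushing the price schedule above $P^*$. We first construct auctions that rule this out, and then consider auctions with dominant strategies.

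\subsection{Efficient Equilibrium}

\begin{definition}
The \emph{guarantee auction} of seller $j$ accepts bids in $[b_0,\hi]$ and selects the $k_j$ highest, breaking ties uniformly. A selected bidder with bid $b$ is served with probability
$$\gamma_j(b):=\min\{1,A^*(b)/a_j\},$$
where $\gamma_j\equiv1$ if $a_j=0$. A served bidder pays her bid. Every bidder, served or not, receives $U^*(b)$, where $b$ is her own bid.
\end{definition}

A buyer who bids her value $t$ obtains exactly $U^*(t)$, whatever the others do. Congestion at this seller can no longer reduce her outside option.

\begin{theorem}\label{thm:main}
In every market, the guarantee auctions form a robust equilibrium with truthful bidding and the competitive outcome. More strongly, if any $m-1$ sellers switch to arbitrary mechanisms, then $\Pi_j\leq\Pi_j^*$ for all $j$ in every buyer equilibrium.
\end{theorem}

For example, take two sellers with one unit each and zero cost, and two buyers with values uniform on $[0,1]$. This market has no symmetric pure equilibrium in reserve prices \cite{BS99}. In our equilibrium, each seller runs a first-price auction and pays every bidder $b/2+b^2/4$. Each earns $1/12$, as it would if both ran second-price auctions without reserve.

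When costs differ, the factor $\gamma_j$ lets a high-cost seller match the market offer to low values. No buyer takes these offers on the path, and they could lose money if taken. They play the role of the losing firm's price in Bertrand competition with unequal costs. When costs are equal they are not needed.

\begin{theorem}\label{thm:unique}
If all sellers have the same cost, then $\gamma_j\equiv1$ for all $j$, and the guarantee auctions have a unique buyer equilibrium.
\end{theorem}

\subsection{Dominant-Strategy Auctions}\label{sec:dominant}

After a rival deviates, truthful bidding in a guarantee auction is safe but need not be optimal. We now require it to be optimal always. In this subsection, $k_j=k$ and $c_j=0$ for all $j$, and we drop the index from $x$, $X$ and $y$. In the competitive outcome, every buyer then visits a uniformly random seller.

\begin{definition}
A \emph{rebate auction} accepts bids in $[0,\hi]$ and serves the $k$ highest, breaking ties uniformly. Each winner pays the $k$-th highest competing bid, taken as zero if there is none. Each visitor also receives a rebate, of either sign, that depends only on the competing bids.
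\end{definition}

Let $H_j(\tau):=\Pr[J=j,\ t>\tau]$, and let $\rho_j$ be the expected rebate at seller $j$.

\begin{lemma}\label{lem:truth}
Truthful bidding is dominant for the visitors of a rebate auction, and occurs almost surely in every buyer equilibrium. The utility of value $t$ from visiting is then
$$U_j(t)=\rho_j+\int_0^tx(H_j(\tau))\,d\tau.$$
\end{lemma}

Rebates cannot guarantee $U^*$ value by value, since they do not depend on the buyer's own bid. It turns out to be enough to compensate a deviator's customers on average.

\begin{theorem}\label{thm:dsic}
For all $m\geq2$ and $n\geq3$, there is a rebate auction that forms a robust equilibrium with the competitive outcome when all sellers post it. The expected rebate on the path is zero.
\end{theorem}

We do not claim that the buyer equilibrium in Theorem~\ref{thm:dsic} is unique. Our last theorem obtains uniqueness, and covers $n=2$, with a simpler rebate. Suppose $v$ is twice continuously differentiable with $v'<0$ on $[0,1]$. For $\lambda\geq0$, define
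$$\psi_\lambda(z):=v(mz)+(z-\lambda)v'(mz),\qquad \mu_\lambda:=\max\{z\in[0,1/m]:\psi_\lambda(z)\geq0\},$$
and $r_\lambda:=v(m\mu_\lambda)$. The function $\psi_0$ is marginal revenue in a symmetric Cournot market with inverse demand $v$. If $r_0>\lo$, then $r_0=(1-F(r_0))/(mF'(r_0))$ is the Cournot price.

\begin{theorem}\label{thm:cournot}
Let $m,n\geq2$, and let $v$ be as above. Suppose that $F$ is strictly regular, meaning $2v'(q)+qv''(q)<0$ on $[0,1]$, or that $m$ exceeds a constant depending only on $F$. For every sufficiently small $\lambda>0$, there is a rebate auction with the following properties.
\begin{enumerate}
\item The rebate is the $k$-th highest competing bid, minus an increasing affine function of the number of competitors.
\item When all sellers post it, the buyer equilibrium is unique and the equilibrium is robust.
\item The outcome is that of $(k+1)$-st price auctions with reserve $r_\lambda\leq r_0$, among which buyers with value above $r_\lambda$ split evenly. Moreover, $r_\lambda\to r_0$ as $\lambda\to0$.
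\end{enumerate}
\end{theorem}

Thus competition in mechanisms permits efficiency but does not force it. When $r_0>\lo$, the same market has both efficient and inefficient robust equilibria with unique buyer behavior.

Finally, buyer equilibria do exist after deviations.

\begin{lemma}\label{lem:exist}
Suppose each seller posts its guarantee auction, a rebate auction from Theorem~\ref{thm:dsic} or~\ref{thm:cournot}, or any mechanism with finitely many messages. Then a buyer equilibrium exists.
\end{lemma}

\section{Conclusion and Future Works}

We have shown that the competitive outcome of competing auctions does not need a large market. Two sellers suffice, provided that their auctions insure buyers against congestion. For identical sellers, equilibria also exist in dominant-strategy auctions, and they include both efficient and near-Cournot outcomes.

Two questions remain. First, all our mechanisms make transfers involving losing bidders, and the rebate auctions are individually rational only in expectation. We do not know whether a pure equilibrium always exists when losers neither pay nor receive money. Second, our mechanisms depend on $F$, and it would be interesting to know whether prior-independent ones can form an exact equilibrium.

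\appendix
\section*{Appendix}

\section{Missing Proofs in Section~\ref{sec:buyers}}

\subsection{Proof of Lemma~\ref{lem:feasible}}
\begin{proof}
(a) Let $z=\Pr[B]$. The number $N$ of buyers for whom $B$ occurs is binomial with parameters $n$ and $z$, and these buyers receive at most $\min\{k_j,N\}$ units. The function $\E\min\{k_j,N\}$ vanishes at $z=0$ and has derivative $nx_j(z)$, so it equals $nX_j(z)$.

(b) Apply (a) to $B=\{J=j,A>a\}$. Since $\phi_j(a)\leq\mu_j$,
\begin{align*}
\int_a^1\phi_j=\E[\one_{J=j}(A-a)^+]&\leq\int_0^{\phi_j(a)}(x_j(z)-a)\,dz\\
&\leq\int_0^{\mu_j}(x_j(z)-a)^+dz=\int_a^1y_j(s;\mu_j)\,ds.
\end{align*}

(c) Ranks are uniform on $[0,\mu_j]$, and rank $z$ has level above $s$ exactly when $z<x_j^{-1}(s)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:price}}
\begin{proof}
The function $U$ is a supremum of affine functions with slopes in $[0,1]$, so it is convex, non-decreasing and $1$-Lipschitz. At an interior point of differentiability, every optimal option has level $U'(t)$. As $F$ is atomless, $A=U'(t)$ almost surely.

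Hence $\{t:U'(t)>s\}$ is an upper interval of probability $Q(s)$, and its lower endpoint is $v(Q(s))$. Integrating $U'(t)=\int_0^1\one_{U'(t)>s}\,ds$ gives the first equality in \eqref{eq:U}. The second holds because $v(Q(s))$ is non-decreasing in $s$.

For an option $(a,p)$, take $t=v(Q(a))$. Then $a$ attains the maximum in \eqref{eq:U}, so $ta-P(a)=U(t)\geq ta-p$, that is, $p\geq P(a)$. For a chosen option, $tA-p=U(t)\geq tA-P(A)$, so $p=P(A)$. Taking expectations gives \eqref{eq:profit}. If $u>0$, staying out is never optimal.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:kkt}}
\begin{proof}
The function $W$ is continuously differentiable, with
$$\frac{\partial W}{\partial\mu_j}=\int_0^{x_j(\mu_j)}v\Big(\sum_ly_l(s;\mu_l)\Big)ds-c_jx_j(\mu_j).$$
At $\mu=0$ this equals $\hi-c_j$, which is positive for some $j$. Hence $q^*>0$.

The first-order conditions give a multiplier $u^*\geq0$, zero if $q^*<1$, such that $\partial W/\partial\mu_j\leq u^*$ at $\mu^*$, with equality if $\mu_j^*>0$. Put $f(a)=P^*(a)-c_ja$. Then $f$ is convex, $f(0)=-u^*\leq0$, and $f(a_j)\leq0$. So $f\leq0$ on $[0,a_j]$.

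If $\mu_j^*>0$, then $f(a_j)=0$. When $a_j>0$, convexity gives $f\geq0$ on $[a_j,1]$. When $a_j=0$, we have $\mu_j^*=1$ and $u^*=0$. With the other coordinates equal to zero, $\partial W/\partial\mu_j=x_j(\mu_j)(v(\mu_j)-c_j)$, so optimality of $\mu_j^*=1$ requires $\lo\geq c_j$. Again $f\geq0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:taking}}
\begin{proof}
The function $G(a)=(P^*(a)-c_ja)^+$ is convex, non-negative and Lipschitz, with $G(0)=0$. So $G(a)=\int(a-s)^+d\nu(s)$ for a finite non-negative measure $\nu$ on $[0,1]$. By Lemma~\ref{lem:feasible}(b), $\E[\one_{J=j}(A-s)^+]\leq\int_0^1(x_j(z)-s)^+dz$. Integrating against $\nu$,
$$\E[\one_{J=j}(P^*(A)-c_jA)]\leq\E[\one_{J=j}G(A)]\leq\int_0^1G(x_j(z))\,dz=\Pi_j^*,$$
where the last step is Lemma~\ref{lem:kkt}.

Since $tA\leq U^*(t)+P^*(A)$ and $U^*\geq0$, welfare per buyer is at most $\E[U^*(t)]+\sum_j\Pi_j^*$. The competitive outcome attains this bound.

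Finally, let $\mu_j^*>0$. The visitor of $j$ at level $s\geq a_j$ has value $v(Q^*(s))$. This is at least $c_j$, because the convex function $P^*(a)-c_ja$ vanishes at $a_j$ and is non-negative beyond it. In the auction with reserve $c_j$, the visitor at level $a$ therefore pays $c_ja_j+\int_{a_j}^av(Q^*(s))\,ds=P^*(a)$ in expectation.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:sellers}}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let the other buyers choose sellers as in the competitive outcome and bid truthfully. A bid $b$ at seller $j$ has rank $y_j^*(A^*(b))$, so its level is
$$\gamma_j(b)\,x_j\big(y_j^*(A^*(b))\big)=\gamma_j(b)\max\{A^*(b),a_j\}=A^*(b).$$
Its price is $bA^*(b)-U^*(b)=P^*(A^*(b))$. Every seller thus offers the same options, and none gives value $t$ more than $U^*(t)$. A buyer attains $U^*(t)$ by bidding $t$ at any seller if $t\geq b_0$, and by staying out otherwise. This is a buyer equilibrium with the competitive outcome.

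Now let the mechanisms be arbitrary, except that one seller keeps its guarantee auction, and fix any buyer equilibrium. A buyer with $t\geq b_0$ obtains $U^*(t)$ by bidding $t$ there, and $U^*(t)=0$ for $t<b_0$. Hence $U\geq U^*$, and almost surely
$$p=tA-U(t)\leq tA-U^*(t)\leq P^*(A).$$
Lemma~\ref{lem:taking} gives $\Pi_j\leq\Pi_j^*$ for every $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}
\begin{proof}
Let $c$ be the common cost. A seller with $a_j=a_0$ has $\mu_j^*>0$. By Lemma~\ref{lem:kkt}, $P^*(a)-ca$ vanishes at $a_0$ and is non-negative on $[a_0,1]$. It is strictly convex there, so it is positive on $(a_0,1]$. Lemma~\ref{lem:kkt} then forces $a_j=a_0$ for all $j$. Thus $\gamma_j\equiv1$, and $Q^*=\sum_jx_j^{-1}$ on $[a_0,1]$.

Fix any buyer equilibrium, with $U$, $P$ and $Q$ as in Lemma~\ref{lem:price}. As before, $U\geq U^*$.

\begin{claim}
The bids at every seller are atomless.
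\end{claim}
\begin{proof}
Suppose there is an atom at $b$. Its level is the average of $x_j$ over an interval of ranks, so it lies strictly between the limiting levels of bids just below and just above $b$. Almost every buyer in the atom has $t\neq b$, and her utility at level $a$ is $U^*(b)+(t-b)a$. If $t>b$, she gains by bidding slightly more. If $t<b$ and $b>b_0$, she gains by bidding slightly less. If $t<b=b_0$, then $U^*(b_0)=0$ and she gains by staying out.
\end{proof}

By Lemma~\ref{lem:feasible}(c), $Q=\sum_jy_j(\cdot\,;\mu_j)$. In particular, $Q$ is continuous and $Q\leq Q^*$ on $[a_0,1]$. Values above $b_0$ have $U^*(t)>0$ and must visit, so $\sum_j\mu_j\geq q^*$.

\begin{claim}\label{cl:top}
$U(\hi)=U^*(\hi)$, and hence $P(1)=P^*(1)$.
\end{claim}
\begin{proof}
Take a seller $j$ minimizing $x_j(\mu_j)$, and let $S$ be the support of its bids. Let $a(b)$ be the level of bid $b$ there, and let $t(b)=v(Q(a(b)))$. Both functions are continuous. At $b=\min S$, we have $t(b)=v(\sum_l\mu_l)\leq b_0\leq b$. At $b=\max S$, we have $t(b)=\hi\geq b$.

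Let $\beta=\max\{b\in S:t(b)\leq b\}$. Suppose $t(\beta)<\beta$. Then $\beta<\max S$. Either points of $S$ approach $\beta$ from above, or the next point of $S$ has the same level as $\beta$. Both cases contradict maximality. So $t(\beta)=\beta$.

By Lemma~\ref{lem:price} and continuity, every $b\in S$ has price $ba(b)-U^*(b)=P(a(b))$. Since $\beta=v(Q(a(\beta)))$,
$$U(\beta)=\beta a(\beta)-P(a(\beta))=U^*(\beta).$$
By \eqref{eq:U},
$$U(\hi)-U(\beta)=\int_0^1\big(\hi-\max\{\beta,v(Q(s))\}\big)\,ds,$$
and the same formula holds for $U^*$ and $Q^*$. For $s\geq a_0$ we have $v(Q(s))\geq v(Q^*(s))$, and for $s<a_0$ we have $v(Q^*(s))=b_0\leq\beta$. Hence $U(\hi)\leq U^*(\hi)$, and equality follows from $U\geq U^*$. Finally, $P(1)=\hi-U(\hi)$ and $P^*(1)=\hi-U^*(\hi)$.
\end{proof}

Let $\hat a=\max_jx_j(\mu_j)$, and suppose $\hat a>a_0$. On $[\hat a,1]$ we have $Q=\sum_jx_j^{-1}=Q^*$. By Claim~\ref{cl:top},
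$$P(\hat a)=P^*(\hat a)>b_0\hat a-u^*.$$
But bidding $b_0$ at a seller attaining $\hat a$ gives level $\hat a$ at price $b_0\hat a-u^*$, contradicting Lemma~\ref{lem:price}. Therefore $\mu_j\geq\mu_j^*$ for all $j$.

It follows that $Q=Q^*$ on $[a_0,1]$ and $Q\geq q^*$ on $[0,a_0]$. With Claim~\ref{cl:top} and \eqref{eq:U}, this gives $U(b_0)=U^*(b_0)=u^*$. If $q^*<1$, then $U(b_0)=0$, and \eqref{eq:U} forces $\sum_j\mu_j=Q(0)\leq q^*$. This inequality is trivial if $q^*=1$. So $\mu=\mu^*$, $\phi_j=y_j^*$ and $P=P^*$, which determines the choice of sellers.

Finally, a visitor with value $t>b_0$ has level $a=A^*(t)>a_0$, and her bid satisfies $ba-U^*(b)=P^*(a)$. Thus $a$ attains the maximum defining $U^*(b)$, which forces $b=v(Q^*(a))=t$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:truth}}
\begin{proof}
The rebate does not depend on the buyer's own bid, so dominance is inherited from the $(k+1)$-st price auction. If $a(b)$ is the level of bid $b$, truthful bidding yields $\rho_j+\int_0^ta(\tau)\,d\tau$, and bidding $b$ instead loses $\int_t^b(a(b)-a(\tau))\,d\tau$.

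If $b>t$ is optimal, then $a$ is constant on $(t,b]$. Since $x$ is strictly decreasing, the bid distribution gives $(t,b]$ no mass. For any finite measure on the line, the points $b$ for which some interval $(b-\epsilon,b]$ is null form a null set. So overbidding has probability zero, and underbidding is symmetric. With truthful bids, $a(\tau)=x(H_j(\tau))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dsic}}
\begin{proof}
Integrals and the $L^2$ norm $\|\cdot\|$ are over $[0,\hi]$. Let $H^*=(1-F)/m$ and $R(z)=X(z)-zx(z)$, and let $L$ bound $|R'|$ and $|R''|$ on $[0,1]$. The competitive profit is $\Pi^*=\int R(H^*)>0$. Set $C=L(1+m^2\sqrt{\hi})\,\hi/\Pi^*$.

For each buyer $i$, the seller computes
$$Y_i(\tau)=\one[i\text{ visits and bids above }\tau]-H^*(\tau),\qquad Z_i=\one[i\text{ visits}]-1/m.$$
A visitor's rebate is the average, over ordered pairs $i\neq i'$ of the other $n-1\geq2$ buyers, of
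$$m\int R'(H^*)Y_i+C\Big(\int Y_iY_{i'}+Z_iZ_{i'}\Big).$$
This depends only on the multiset of competing bids. Write $D_j=H_j-H^*$, $\delta_j=\mu_j-1/m$ and $\ell_j=\int R'(H^*)D_j$. By independence and truthful bidding,
$$\rho_j=m\ell_j+C\big(\|D_j\|^2+\delta_j^2\big).$$
If all buyers choose uniformly, then $\rho_j=0$ and every seller offers the same non-negative utility. This is a buyer equilibrium with the competitive outcome.

Suppose seller $1$ deviates and earns $\Pi_1>\Pi^*$ in some buyer equilibrium. No buyer pays more than $\hi$ in expectation, so $\mu_1\geq\Pi^*/\hi$. Choose $j\neq1$ maximizing $|\delta_j|$. Lemma~\ref{lem:feasible}(a) gives $\E[\one_{J=1}tA]\leq\int X(H_1)$. Since $U\geq U_j$ and $X$ is concave,
$$\Pi_1=\E[\one_{J=1}(tA-U(t))]\leq\int\big(X(H_1)-H_1x(H_j)\big)-\mu_1\rho_j\leq\int R(H_j)-\mu_1\rho_j.$$
Expanding $R$ around $H^*$ yields
\begin{equation}\label{eq:dsic}
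\Pi_1-\Pi^*\leq(1-m\mu_1)\ell_j+L\|D_j\|^2-C\mu_1\big(\|D_j\|^2+\delta_j^2\big).
\end{equation}

Let $\eta$ be the probability of staying out, so that $1-m\mu_1=m(\eta+\sum_{l\neq1}\delta_l)$. If $\ell_j>0$, then $\rho_j>0$ and nobody stays out. Hence $\eta\ell_j\leq0$ in all cases. Using $|\ell_j|\leq L\sqrt{\hi}\,\|D_j\|$,
$$(1-m\mu_1)\ell_j\leq m^2|\delta_j||\ell_j|\leq m^2L\sqrt{\hi}\,\big(\|D_j\|^2+\delta_j^2\big).$$
Since $C\mu_1\geq L(1+m^2\sqrt{\hi})$, the right side of \eqref{eq:dsic} is at most zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cournot}}
\begin{proof}
We use the assumption on $F$ only through two properties:
\begin{enumerate}
\item[(R1)] $\psi_0'<0$ on $[0,1/m]$.
\item[(R2)] $2v'(q)+\phi v''(q)<0$ whenever $0\leq\phi\leq q\leq1$ and $\phi\leq1-(m-1)\mu_0$.
\end{enumerate}
With $q=mz$, we have $\psi_0'(z)=(m+1)v'(q)+qv''(q)$. Strict regularity and $v'<0$ give both properties. For general $F$, (R1) holds for large $m$. Also, either $m\mu_0=1$, or
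$$(1-m\mu_0)\min|v'|\leq v(m\mu_0)\leq\max|v'|/m.$$
So $1-(m-1)\mu_0=O(1/m)$, and (R2) holds for large $m$ too.

From now on $\lambda$ is small, and all constants depend only on $F$, $m$, $n$ and $k$. By (R1), $\psi_\lambda$ is strictly decreasing, and $\mu_\lambda\geq\mu_0>0$ tends to $\mu_0$. Write
$$y_\lambda=y(\cdot\,;\mu_\lambda),\qquad a_\lambda=x(\mu_\lambda),\qquad \theta=\psi_\lambda(\mu_\lambda)\geq0.$$
Note that $\theta>0$ only if $m\mu_\lambda=1$. Both $a_\lambda\geq x(1/2)$ and $r_\lambda\geq(\mu_\lambda-\lambda)\min|v'|$ are bounded away from zero. Define
$$h(\mu)=\int_0^1v(my(s;\mu))\,ds,\qquad K=\frac{(m-1)a_\lambda r_\lambda}{\lambda}.$$
Then $h$ is non-increasing on $[0,1/m]$, and $1/K=O(\lambda)$.

A visitor with $l$ competitors receives the $k$-th highest competing bid and pays the fee $h(\mu_\lambda)+K(\frac{l}{n-1}-\mu_\lambda)$. At a seller with visit probability $\mu$, the expected fee is
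$$f(\mu)=h(\mu_\lambda)+K(\mu-\mu_\lambda).$$

\begin{claim}\label{cl:clear}
In any buyer equilibrium, every seller $j$ posting this auction has $f(\mu_j)\geq P(1)$, with equality if $\mu_j>0$. All such sellers have the same $\mu_j$.
\end{claim}
\begin{proof}
The bid $\hi$ wins almost surely, and the rebated bid cancels the winning price. So this bid is the option $(1,f(\mu_j))$, and Lemma~\ref{lem:price} gives the inequality.

If $\mu_j>0$, let $t_j$ be the top of the support of the values visiting $j$. By continuity, $U_j(t_j)=U(t_j)$. Above $t_j$, the function $U_j\leq U$ has slope $1$, while $U$ has slope at most $1$. Hence $U_j(\hi)=U(\hi)$, that is, $f(\mu_j)=P(1)$. The last statement follows because $f$ is strictly increasing.
\end{proof}

\paragraph{The buyer equilibrium.}
Let all sellers post the auction. Suppose values above $r_\lambda$ split evenly and the rest stay out. Then $U_j(\hi)=\hi-h(\mu_\lambda)$, and Lemma~\ref{lem:truth} gives
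$$U_j(\hi)-U_j(r_\lambda)=\int_0^1\big(\hi-v(my_\lambda(s))\big)\,ds=\hi-h(\mu_\lambda).$$
So $U_j(r_\lambda)=0$, and this is a buyer equilibrium with the levels and utilities of auctions with reserve $r_\lambda$. Each seller earns $\Pi_\lambda=\int_0^1y_\lambda v(my_\lambda)\geq a_\lambda\mu_\lambda r_\lambda$, which is at least a constant $\pi_0>0$.

In any buyer equilibrium, Claim~\ref{cl:clear} and Lemma~\ref{lem:feasible}(c) give a common $\mu$ with $Q=my(\cdot\,;\mu)$ and $f(\mu)\geq h(\mu)-u$, with equality if $\mu>0$. If $\mu<\mu_\lambda$, then $u=0$ and $f(\mu)<h(\mu_\lambda)\leq h(\mu)$. If $\mu>\mu_\lambda$, then $f(\mu)>h(\mu_\lambda)\geq h(\mu)-u$. Both are impossible. So $\mu=\mu_\lambda$ and $u=0$, which determines the buyer equilibrium.

\paragraph{Deviations.}
Suppose seller $1$ deviates and earns $\Pi_1>\Pi_\lambda$ in some buyer equilibrium. Let $\phi=\phi_1$, let $\mu$ be the rivals' common visit probability, and let $y=y(\cdot\,;\mu)$. Then $Q=\phi+(m-1)y$. Integrals and norms below are over levels $s\in[0,1]$. Put
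$$d=\phi-y_\lambda,\qquad e=y-y_\lambda,\qquad \delta=\mu-\mu_\lambda,\qquad I=\int\big(v(Q)-v(my_\lambda)\big).$$
Note that $|e|\leq|\delta|$ and $|I|\leq\hi$.

By \eqref{eq:profit}, $\pi_0<\Pi_1\leq\mu_1(\hi-u)$. So $u\leq\hi$ and $\mu_1\geq\pi_0/\hi$. Claim~\ref{cl:clear} gives $K\delta\geq I-u\geq-2\hi$. Hence $\mu>0$ for small $\lambda$, and therefore
\begin{equation}\label{eq:clear}
K\delta=I-u,\qquad |\delta|=O(\lambda).
\end{equation}
Define $g(\phi,y)=(\phi-\lambda)v(\phi+(m-1)y)$. By \eqref{eq:profit} and \eqref{eq:clear},
\begin{equation}\label{eq:lagrange}
\Pi_1-\Pi_\lambda=\int\big(g(\phi,y)-g(y_\lambda,y_\lambda)\big)+\lambda K\delta-(\mu_1-\lambda)u.
\end{equation}

We have $\phi\leq\mu_1\leq1-(m-1)\mu\leq1-(m-1)\mu_0+O(\lambda)$, and the final bound also holds for $y_\lambda$. By (R2) and compactness, $g_{\phi\phi}=2v'+(\phi-\lambda)v''$ is at most a negative constant on the segment from $(y_\lambda,y_\lambda)$ to $(\phi,y)$. The other second derivatives are bounded. Let $\chi(s)=\psi_\lambda(y_\lambda(s))$. Taylor's theorem gives a constant $\kappa>0$ such that, at every level,
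\begin{equation}\label{eq:taylor}
g(\phi,y)-g(y_\lambda,y_\lambda)\leq\chi d+(m-1)\big(\chi-v(my_\lambda)\big)e-\kappa d^2+O(\delta^2).
\end{equation}

Consider the first linear term. The function $\chi$ is continuous and non-decreasing, and equals $\theta$ on $[0,a_\lambda]$. For $a\geq a_\lambda$, we have $y_\lambda=x^{-1}$ on $[a,1]$, so $\int_a^1d\leq0$ by Lemma~\ref{lem:feasible}(b). Integrating over $a$ against the increments of $\chi$ gives $\int(\chi-\theta)d\leq0$. Also,
$$\int d\leq X(\mu_1)-X(\mu_\lambda)\leq a_\lambda(\mu_1-\mu_\lambda).$$
If $\theta>0$, then $m\mu_\lambda=1$, so $\mu_1-\mu_\lambda\leq-(m-1)\delta$. In either case,
$$\int\chi d\leq-(m-1)\theta a_\lambda\delta.$$

Consider the second linear term. Wherever $e\neq0$, we have $|y_\lambda-\mu_\lambda|\leq|\delta|$, so $\chi-v(my_\lambda)=\theta-r_\lambda+O(|\delta|)$ there. Moreover, $\int e=X(\mu)-X(\mu_\lambda)=a_\lambda\delta+O(\delta^2)$. This term therefore integrates to
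$$(m-1)(\theta-r_\lambda)a_\lambda\delta+O(\delta^2).$$

Since $\lambda K=(m-1)a_\lambda r_\lambda$, the terms linear in $\delta$ cancel when we substitute \eqref{eq:taylor} into \eqref{eq:lagrange}. We obtain
$$\Pi_1-\Pi_\lambda\leq-\kappa\|d\|^2+O(\delta^2)-(\mu_1-\lambda)u.$$
As $v$ is Lipschitz, \eqref{eq:clear} gives $K|\delta|\leq O(\|d\|+|\delta|)+u$. For small $\lambda$, it follows that $|\delta|=O(\lambda)(\|d\|+u)$. Using $u\leq\hi$, we get $\delta^2=O(\lambda^2)(\|d\|^2+u)$. Finally, $\mu_1-\lambda\geq\pi_0/(2\hi)$. Hence $\Pi_1\leq\Pi_\lambda$ for all sufficiently small $\lambda$, uniformly over deviations. This is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exist}}
\begin{proof}
Let visitors of rebate auctions bid truthfully, which is dominant. Restrict bids in guarantee auctions to a finite grid of mesh at most $1/N$ that contains $b_0$ and $\hi$. Each buyer now has finitely many actions.

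A common strategy is a law $\sigma$ of (value, action) with first marginal $F$. These laws form a convex, weakly compact set. The payoff of each action is continuous in $(t,\sigma)$: it is a polynomial in $t$ and the action probabilities, or is given by Lemma~\ref{lem:truth} with $\rho_j$ continuous in $\sigma$. So the best-response correspondence has a closed graph and non-empty convex values. Such a correspondence on a non-empty compact convex subset of a locally convex Hausdorff space has a fixed point \cite{G52}. Call it $\sigma_N$, and let $\sigma$ be a weak limit along a subsequence.

We claim that $\sigma$ has no atom at a bid $b$ of a guarantee auction with $\gamma_j(b)>0$. Otherwise, for some $\epsilon,\eta>0$, the atom contains mass more than $\eta$ of values above $b+\epsilon$, or of values below $b-\epsilon$. For any small open window around $b$ and all large $N$, mass more than $\eta$ of these values bid in the window under $\sigma_N$.

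Let $[z,z']$ be the ranks occupied by the window. Since $x_j$ is strictly decreasing, the average selection probability of these buyers lies in $[x_j(z')+\xi,\ x_j(z)-\xi]$, where $\xi>0$ depends only on $\eta$ and $x_j$. High values can move just above the window. Low values can move just below it, or stay out if $b=b_0$, in which case $U^*(b_0)=0$. As $U^*$ and $\gamma_j$ are continuous, the average gain is at least $\epsilon\gamma_j(b)\xi-o(1)$ as the window shrinks and $N$ grows. This contradicts the choice of $\sigma_N$.

The function $\gamma_j$ can vanish only at $b_0$, where an atom then causes no discontinuity. Hence payoffs converge whenever values and actions converge along $\sigma_N\to\sigma$. Every point in the support of $\sigma$ is a limit of points in the supports of the $\sigma_N$, and every bid is a limit of grid bids. The best-response inequalities pass to the limit, so $\sigma$ is a buyer equilibrium.
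\end{proof}

\end{document}
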